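\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Confluence of Fuchsian $(q,h)$-difference systems without non-resonance or Jordan hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\begin{abstract}
To every Fuchsian system for the substitution $x\mapsto qx+h$ we attach a space of solutions, defined by a condition on poles or on growth. We prove that this space depends continuously on the system over the whole closed quadrant $q\ge1$, $h\ge0$, assuming only a uniform bound on the coefficients. Resonances, changes of Jordan type and arbitrary paths of approach are allowed, and we obtain the optimal rate at $(1,0)$. For $q$-difference systems with complex $q$ we show that confluence of solutions with constant monodromy holds for all families exactly when $|q-1|^2=o(|q|-1)$. We also strengthen the confluence theorem of Duval and Roques for their own canonical solution.
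\end{abstract}
\hrule
\tableofcontents
\bigskip
\hrule

\section{Introduction}

\subsection{The problem}

Let $A(x)$ be an $n\times n$ matrix of functions defined near infinity. The family
\begin{equation}\label{syst}
x\,\frac{Y(qx+h)-Y(x)}{(q-1)x+h}=A(qx+h)\,Y(qx+h)
\end{equation}
contains three classical kinds of linear systems:
\begin{enumerate}
\item the differential system $xY'=AY$, which is the meaning of \eqref{syst} at $(q,h)=(1,0)$;
\item $q$-difference systems, for $h=0$;
\item difference systems, for $q=1$.
\end{enumerate}
A non-resonant Fuchsian system is solved by the method of Frobenius: a gauge transformation $F$ makes the matrix constant, and the constant system is solved by characters and logarithms. The confluence problem asks whether solutions converge when $(q,h)$ tends to the boundary of $\mathcal Q^+=[1,+\infty[\,\times[0,+\infty[$.

It was treated by Sauloy \cite{S} for $h=0$ and $q\to1$ along a logarithmic spiral, by Duval \cite{D} for $h=1$ and $q\to1$, and by Roques \cite{R} for $q=1$ and $h\to0$. Duval and Roques \cite{DR} then considered the whole family; \eqref{syst} is their system ${}_p\delta_hY=AY$, evaluated at $qx+h$. Their confluence theorem \cite[Th\'eor\`eme 2]{DR} has four hypotheses:
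\begin{enumerate}
\item[(i)] the limit system is non-resonant;
\item[(ii)] the leading matrices have a fixed Jordan type and convergent reducing matrices;
\item[(iii)] the point $(q_0,0)$, $q_0>1$, is approached along one geometric sequence of values of $h$, and $(1,0)$ is approached with $h/(q-1)$ tending to a finite non-zero limit;
\item[(iv)] the coefficients are factorial series with a common majorant.
\end{enumerate}
Hypotheses (i) and (ii) also appear in \cite{S,R}, and again in later uses of Sauloy's theorem such as \cite{DVZ,Rq}. They reflect real defects of the Frobenius solution. For instance, for every $(q,h)$,
\[
A=\begin{pmatrix}-1-\nu&1/x\\0&0\end{pmatrix}\qquad\text{gives}\qquad F=\begin{pmatrix}1&1/(\nu x)\\0&1\end{pmatrix},
\]
which has no limit as $\nu\to0$. Likewise the characters of \cite{DR} have no limit as $h\to0$ with $q>1$ fixed.

We remove all four hypotheses by following a space of solutions instead of a preferred basis. The space is defined without reference to exponents, and Theorem \ref{T2} shows that it is continuous on all of $\mathcal Q^+$. Theorem \ref{T3} treats complex parameters, and Theorem \ref{T4} returns to the solution used in \cite{DR}.

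Several ingredients have a history. Selecting solutions of a difference equation by their growth goes back to N\"orlund \cite{N}. Krichever \cite{K} used growth in a vertical strip to define canonical solutions of difference systems with rational coefficients having simple poles, and studied their continuous limit. Fruchard and Sch\"afke \cite{FS} constructed analytic solutions of equations with small step that approach solutions of the limiting differential equation. For a single $q$-difference system, the dimension count in Theorem \ref{T1} also follows from Atiyah's results \cite{A} and the correspondence with flat bundles on an elliptic curve \cite{S2}. What we add is an existence estimate, Proposition \ref{core}, that is uniform in the step and insensitive to resonance, together with its consequences for confluence.

The rest of the introduction fixes notation and states the theorems. Section 2 proves the estimate, and each of the remaining sections proves one theorem.

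\subsection{Notation}

We use parameters $\al\in[0,1]$ and $\ve\in\C$ with $\Re\ve>0$, and put
\[
q=e^{\al\ve},\qquad \kappa=\frac{e^{\al\ve}-1}{\al},\qquad h=(1-\al)\kappa,\qquad \ell=\frac{1-\al}{\al},\qquad x_\al(w)=1+\frac{e^{\al w}-1}{\al}.
\]
For $\al=0$ this means $\kappa=h=\ve$, $\ell=+\infty$ and $x_0(w)=1+w$. Thus $\kappa=q-1+h$, $\ell=h/(q-1)$ and $x_\al(w+\ve)=qx_\al(w)+h$. The pairs with $\ve>0$ parametrize $\mathcal Q^+\setminus\{(1,0)\}$, and $(q,h)\to(1,0)$ means $\ve\to0$. Every complex pair $(q,h)$ with $|q|>1$ is obtained after a rotation of $x$. We write $\log q=\al\ve$, $p=1/q$ and $[c]_q=(q^c-1)/(q-1)$, with $[c]_1=c$.

Fix $\la>0$. The map $x_\al$ sends the half-plane $\Pi_\al(\la)=\{w: x_\al(\Re w)>\la\}$ onto
\[
V_\al(\la)=\{|x+\ell|>\la+\ell\}\quad(\al>0),\qquad V_0(\la)=\{\Re x>\la\}.
\]
These are the domains of \cite{DR}, and they increase with $\al$. For $\al>0$ the map is a covering with period $\omega=2\pi i/\al$. We have
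\begin{equation}\label{modx}
|x_\al(w)|\ge x_\al(\Re w)\ge1+\Re w .
\end{equation}
In the variable $w$, system \eqref{syst} reads
\begin{equation}\label{wsyst}
Y(w)=H(w)Y(w+\ve),\qquad H=I-\kappa B,\qquad B=\Bigl(\al+\frac{1-\al}{x}\Bigr)A(qx+h).
\end{equation}

A holomorphic function on a right half-plane has \emph{type at most $\ga$} if it is $O(e^{\ga|\Im w|})$ on each closed vertical strip of finite width in that half-plane. It is \emph{moderate} if this holds for some $\ga$ smaller than
\[
\ga_\ve=\pi\Re(1/\ve).
\]
For $\al>0$, a matrix solution has \emph{constant monodromy} if $Y(w+\omega)=Y(w)M$ with $M\in GL_n(\C)$.

\begin{defi}
System \eqref{syst} is \emph{Fuchsian} on $V_\al(\la)$ if $A$ is holomorphic and bounded there and if, when $q\neq1$, the matrix $I+(1-q)A(\infty)$ is invertible. Its \emph{canonical space} $\cS$ is the following space of vector solutions.
\begin{enumerate}
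\item If $\al>0$: the solutions meromorphic on $V_\al(\la)$ whose poles are simple and lie on the orbit $\Sigma=-\ell-(1+\ell)q^{\Z}$.
\item If $\al=0$: the moderate solutions. We put $\Sigma=\emptyset$.
\item For the differential system: the solutions holomorphic on $V_\al(\la)\setminus\Sigma$, where $\Sigma=\R_-$.
\end{enumerate}
\end{defi}

A basis of $\cS$ is always written as the columns of a matrix.

\begin{defi}
A sequence of Fuchsian systems with matrices $A_k$ on $V_{\al_k}(\la)$ is \emph{convergent} if $\sup_k\sup_x\|A_k(x)\|<\infty$ and $A_k(x)$ has a limit for every real $x>\la$. We then put $\al_0=\liminf\al_k$.
\end{defi}

Each compact subset of $V_{\al_0}(\la)$ lies in $V_{\al_k}(\la)$ for large $k$. By Vitali's theorem, $A_k$ converges locally uniformly on $V_{\al_0}(\la)$ to a bounded holomorphic matrix $A$.

The remaining notation, taken from \cite{DR}, concerns real parameters and is needed only for Theorem \ref{T4}. Let $P_s(x)=\prod_{j=0}^{s-1}(q^jx+h[j]_q)$. A factorial series $A=\sum_{s\ge0}A^{(s)}/P_s(x)$ is \emph{of type $(C,\la)$} if
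\[
\|A^{(0)}\|\le C,\qquad \|A^{(s)}\|\le Cq^{s-1}P_{s-1}(\la)\quad(s\ge1).
\]
A sequence of such series is \emph{admissible} if all have a common type $(C,\la)$ and each coefficient converges. The system is \emph{non-resonant} if the operators
\[
\Phi_s:U\longmapsto(A^{(0)}+[s]_qI)U-q^sUA^{(0)},\qquad s\ge1,
\]
are invertible. There is then a unique factorial series $F$ with constant term $I$ that carries solutions of the constant system $A^{(0)}$ to solutions of \eqref{syst}. With $(a;p)_\infty=\prod_{j\ge0}(1-p^ja)$ and $y=p(1+x/\ell)$, the characters are
\[
e_c(x)=\begin{cases}
(q\ell)^c\,(y;p)_\infty/(p^cy;p)_\infty&q>1,\ h>0,\\[2pt]
h^c\,\Gamma(1+c-x/h)/\Gamma(1-x/h)&q=1,\ h>0,\\[2pt]
\dfrac{(x;p)_\infty(p/x;p)_\infty}{(p^cx;p)_\infty(p^{1-c}/x;p)_\infty}&q>1,\ h=0,\\[8pt]
(-x)^c&q=1,\ h=0.
\end{cases}
\]
An \emph{exponent matrix} is a matrix $L$ with $A^{(0)}=-[-L]_q$. The canonical solution of \cite{DR} is $\cX=Fe_L$, where
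\begin{equation}\label{eL}
e_L(x)=\frac1{2\pi i}\oint e_c(x)(cI-L)^{-1}\,dc
\end{equation}
and the contour surrounds the spectrum of $L$ closely. Indeed, on a Jordan block $cI+N$ this integral gives their matrix $\sum_j\partial_c^je_c\,N^j/j!$.

\subsection{The theorems}

\begin{theo}\label{T1}
The canonical space of a Fuchsian system has dimension $n$, and the determinant of a basis is not identically zero.
\end{theo}

When $F$ exists, it carries the canonical space of the constant system onto $\cS$, since it is holomorphic and bounded far to the right. So $\cS$ is then spanned by a Frobenius solution with suitable characters. For $q=1$ these are the characters $\Gamma(x/h)/\Gamma(x/h-c)$ of \cite{R}. Our main result is the following.

\begin{theo}\label{T2}
Consider a convergent sequence of Fuchsian systems, in one of two situations:
\begin{enumerate}
\item[(a)] $(\al_k,\ve_k)\to(\al_0,\ve_0)$ with $\Re\ve_0>0$, and the limit system is Fuchsian;
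\item[(b)] $\ve_k>0$ and $\ve_k\to0$, the $\al_k$ being arbitrary. The limit system is then $xY'=AY$.
\end{enumerate}
Let $\cS$ and $\Sigma$ belong to the limit system. Let $X$ be a basis of $\cS$ with $X(x_*)=I$ at some point $x_*\in V_{\al_0}(\la)\setminus\Sigma$. Then, for large $k$, the canonical space $\cS_k$ has a unique basis $X_k$ with $X_k(x_*)=I$, and
\[
X_k\longrightarrow X\quad\text{locally uniformly on }V_{\al_0}(\la)\setminus\Sigma .
\]
In situation {\rm(b)}, for each compact subset $D$ of this domain there is another one, $D'$, such that
\begin{equation}\label{rate}
\sup_D\|X_k-X\|=O\Bigl(q_k-1+h_k+\sup_{D'}\|A_k-A\|\Bigr).
\end{equation}
The order $q_k-1+h_k$ cannot be improved in general, for any choice of solutions.
\end{theo}

Situations (a) and (b) together cover every approach to every point of $\mathcal Q^+$, and convergence holds on the domain where the coefficients are given. By Lemma \ref{fact}, the theorem applies to all families considered in \cite[Th\'eor\`eme 2]{DR}. It also frees Sauloy's theorem on connection matrices from (i) and (ii), for real $q$.

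\begin{coro}\label{conn}
Let $h_k=0$ and $q_k\to1^+$. Let $S\subset\C^*$ be finite, and let rational matrices $A_k$ converge locally uniformly on $\mathbb P^1\setminus S$ to a matrix $A$ holomorphic there. Let $X_k^\infty$ and $X_k^0$ be bases of the canonical spaces at $\infty$ and, through $x\mapsto1/x$, at $0$. Normalize them to $I$ at a fixed large and a fixed small positive point respectively. Then
\[
(X_k^0)^{-1}X_k^\infty\longrightarrow(X^0)^{-1}X^\infty\quad\text{locally uniformly on }\C^*\setminus(\R_-\cup\R_+S),
\]
where $X^0,X^\infty$ are the corresponding solutions of $xY'=AY$, continued along rays.
\end{coro}

When $\ve\to0$ through complex values, the orbit $\Sigma$ may become dense in the plane. We therefore turn to ramified solutions.

\begin{theo}\label{T3}
Let $\al_k\to\al_0$ and $\ve_k\to0$, with $\Re\ve_k>0$.
\begin{enumerate}
\item Suppose $\Re(1/\ve_k)\to+\infty$. Then every convergent sequence of Fuchsian systems has, for large $k$, moderate matrix solutions that converge locally uniformly on $\Pi_{\al_0}(\la)$ to a fundamental matrix of the differential system. They have constant monodromy when $\al_k>0$.
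\item Suppose $\al_k>0$ and $\Re(1/\log q_k)$ is bounded. Then, along a subsequence, there is a convergent sequence of Fuchsian systems of rank $2$ for which no holomorphic solutions with constant monodromy converge locally uniformly to a fundamental matrix.
\end{enumerate}
\end{theo}

If $\al_0>0$, and in particular for $q$-difference systems, the condition in part 1 is therefore necessary and sufficient. It then reads $|q_k-1|^2=o(|q_k|-1)$, and allows approaches tangent to the unit circle. If $\al_0=0$ there is a gap between the two conditions, which we do not close.

\begin{theo}\label{T4}
Let distinct points $(q_k,h_k)\in\mathcal Q^+\setminus\{(1,0)\}$ tend
\begin{description}
\item[C1] to $(q_0,0)$, $q_0>1$, with $h_k\in(1-p_k)p_k^{\N}$; or
\item[C2] to $(1,h_0)$, $h_0>0$; or
\item[C3] to $(1,0)$, in any manner.
\end{description}
Let $(A_k)$ be admissible with Fuchsian limit system, put $\al_0=\liminf\al_k$, and let $L_k\to L$ be exponent matrices. In the three cases respectively, let $Z$ be $\bigcup_cq_0^{c+\Z}$, $\bigcup_ch_0(c+\Z)$ or $\R_+$, where $c$ runs over the spectrum of $L$. For some $\la'$, the following hold locally uniformly on $V_{\al_0}(\la')\setminus Z$.
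\begin{enumerate}
\item If the limit system is non-resonant, so are the systems of large index, and $\cX_k\to\cX$.
\item If the limit system is resonant, while $q_k>1$ and the systems of the sequence are non-resonant, there are $C_k\in GL_n(\C)$ such that $\cX_kC_k$ converges to a fundamental matrix of the limit system.
\end{enumerate}
\end{theo}

Convergent exponent matrices always exist. Take $L_k=A_k^{(0)}$ if $q_k=1$, and otherwise $L_k=-\log(I+(1-q_k)A^{(0)}_k)/\log q_k$, with a branch of the logarithm holomorphic near the limit spectrum (the principal one if $q_0=1$). Under hypothesis (ii), the exponent matrices used in \cite{DR} converge. So part 1 contains \cite[Th\'eor\`eme 2]{DR}, and it needs neither (ii) nor any condition on $h/(q-1)$ at $(1,0)$. The example above shows that the matrices $C_k$ are needed in part 2.

\section{Some properties of difference systems in a half-plane}

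In this section $H$ is a holomorphic matrix on a half-plane $\Pi=\{\Re w>a\}$, and we study the equation $Y(w)=H(w)Y(w+\ve)$.

\subsection{Periodic functions}

\begin{lem}\label{liou}
An $\ve$-periodic holomorphic function on $\Pi$ of type at most $\ga'<2\ga_\ve$ is constant.
\end{lem}

\begin{proof}
Such a function $f$ extends to $\C$ by periodicity. Its $j$-th Fourier coefficient is $\ve^{-1}\int_w^{w+\ve}f(u)e^{-2\pi iju/\ve}du$, for any $w$. With $w=s+iy$ and $s$ fixed, this is $O(e^{\ga'|y|+2j\ga_\ve y})$. For $j\ne0$, let $jy\to-\infty$.
\end{proof}

\subsection{Moderate solutions}

\begin{prop}\label{core}
Let $\ga>0$ and let $L\in M_n(\C)$ have its spectrum in $\{|\Im\xi|<\ga\}$. There are $\eta,K>0$, depending only on $L/\ga$, with the following property. Suppose that $\ga<\ga_\ve$, that $\Re w_*\ge a+1/\ga$, and that
\[
\|H(w)-e^{-\ve L}\|\le\eta\ga|\ve|\qquad\text{on }\Pi .
\]
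Then there is an invertible holomorphic solution $Y$ on $\Pi$ with $Y(w_*)=I$ and
\begin{equation}\label{bound}
\|Y(w)^{\pm1}\|\le K\exp\bigl(2\ga^2|\Re(w-w_*)|^2+\ga|\Im(w-w_*)|\bigr)\quad\text{for }\Re w\ge a+1/\ga .
\end{equation}
Every vector solution that is moderate on some right half-plane equals $Yv$ with $v\in\C^n$.
\end{prop}

\begin{proof}
Replacing $w,\ve,L$ by $\ga(w-w_*),\ga\ve,L/\ga$, we may assume $\ga=1$ and $w_*=0$. Then $\ga_\ve>1$, so $|\ve|<\pi$. Write $H=e^{-\ve L}+\ve E$ with $\|E\|\le\eta$. All constants below depend only on $L$.

\emph{The multiplier.} Put $m(\xi)=\ve(I-e^{\ve(\xi-L)})^{-1}$. Choose $d>0$ and a contour around the spectrum of $L$ lying in $\{|\Im\zeta|\le1-d\}$. Let $\zeta$ be on this contour, $|\Im\xi|=1$ and $u=\xi-\zeta$. Then $d\le|\Im u|\le2-d$. The non-zero points of $(2\pi i/\ve)\Z$ have imaginary part of modulus at least $2\ga_\ve>2$. So $u$ is at distance at least $d$ from $(2\pi i/\ve)\Z$.

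Since $|1-e^v|$ is bounded below by a constant times $\min(1,\operatorname{dist}(v,2\pi i\Z))$, we get $|\ve/(1-e^{\ve u})|=O(|\ve|+1/d)$. Cauchy's formula now bounds $m(\xi)$, and hence also $e^{\ve\xi}m(\xi)=e^{\ve L}(m(\xi)-\ve I)$. Thus there is $\mu$, independent of $\ve$, with
\[
\|m(\xi)\|\le\mu,\qquad\|e^{\ve\xi}m(\xi)\|\le\mu\qquad(|\Im\xi|=1).
\]

\emph{Two right inverses.} For each sign, let $\mathcal H_\pm$ be the space of holomorphic matrices $f$ on $\Pi$ for which
\[
N_s^\pm(f)=\Bigl(\int_\R|f(s+iy)|^2e^{\pm2y}dy\Bigr)^{1/2}
\]
is locally bounded in $s>a$. Here $|\cdot|$ is the Hilbert--Schmidt norm. By the Paley--Wiener theorem for strips, applied to $e^{\mp iw}f$, these are exactly the functions
\[
f(w)=\int_{\R\pm i}\hat f(\xi)e^{\xi w}d\xi\quad\text{with}\quad N^\pm_s(f)^2=2\pi\int_\R|\hat f(u\pm i)|^2e^{2su}du<\infty\ \ (s>a).
\]
The mean value inequality on discs of radius $1/2$ gives
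\begin{equation}\label{mean}
|f(w)|\le K_1e^{|\Im w|}\sup_{|s-\Re w|\le1/2}N^\pm_s(f)\qquad(\Re w\ge a+1).
\end{equation}
Let $G_\pm$ be the operator on $\mathcal H_\pm$ that multiplies $\hat f$ by $m$, and let $Tf(w)=f(w+\ve)$. Then $TG_\pm$ multiplies $\hat f$ by $e^{\ve\xi}m$. Both operators have norm at most $\mu$ for each $N_s^\pm$, and
\[
G_\pm f-e^{-\ve L}TG_\pm f=\ve f .
\]

\emph{A solution.} Take $f=e^{w^2}I$. It lies in both spaces, with $\hat f=(2\sqrt\pi)^{-1}e^{-\xi^2/4}I$ and $N_s^\pm(f)=K_2e^{s^2}$. If $\mu\eta\le1/2$, the series $g_\pm=\sum_{j\ge0}(ETG_\pm)^jf$ converges in $\mathcal H_\pm$, and
\[
N^\pm_s(g_\pm-f)\le2\mu\eta N^\pm_s(f).
\]
From $g_\pm=f+ETG_\pm g_\pm$ we get $G_\pm g_\pm-HTG_\pm g_\pm=\ve f$. Hence
\[
W=G_-g_--G_+g_+
\]
solves $W=HTW$. By \eqref{mean}, $\|W(w)\|\le K_3e^{2(\Re w)^2+|\Im w|}$ for $\Re w\ge a+1$. Also $\|W(0)-W_0(0)\|\le K_3\eta$, where $W_0=G_-f-G_+f$.

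The function $\ve/(1-e^{\ve u})+1/u$ is holomorphic for $|\Im u|\le2$. So $m(\xi)+(\xi-L)^{-1}$ is holomorphic for $|\Im\xi|\le1$, and the residue theorem gives
\[
W_0(0)=-2\pi i\hat f(L)=-i\sqrt\pi\,e^{-L^2/4}.
\]
For small $\eta$, the matrix $W(0)$ therefore has a bounded inverse. The solution $Y=WW(0)^{-1}$ satisfies \eqref{bound} with exponent $+1$.

\emph{Invertibility and uniqueness.} For small $\eta$, ${}^tH^{-1}=e^{\ve\,{}^tL}+O(\eta|\ve|)$. Apply the construction to this matrix, with $-{}^tL$ in place of $L$, and transpose. We obtain a matrix $Y^*$ obeying the same bound as $Y$, with $Y^*(0)=I$ and $Y^*(w+\ve)=Y^*(w)H(w)$. The product $Y^*Y$ is periodic and, for $\Re w>a+1$, of type at most $2<2\ga_\ve$. By Lemma \ref{liou}, $Y^*Y=I$. The same lemma shows that $Y^*$ times any moderate solution is constant.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We first construct ramified solutions, and then make them single-valued. The first step is carried out for sequences, so that it also serves for confluence.

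\subsection{Ramified solutions}

Write $\Pi_k=\Pi_{\al_k}(\la)$ and $\Pi_0=\Pi_{\al_0}(\la)$.

\begin{prop}\label{ram}
Consider a convergent sequence of Fuchsian systems with $(\al_k,\ve_k)\to(\al_0,\ve_0)$. Suppose either that $\Re\ve_0>0$ and the limit system is Fuchsian, or that $\ve_0=0$ and $\ga_{\ve_k}\to+\infty$. For large $k$ there are holomorphic matrix solutions $Y_k$ on $\Pi_k$, invertible for large $\Re w$, such that:
\begin{enumerate}
\item $Y_k$ converges locally uniformly on $\Pi_0$ to a solution $Y$ of the limit system, invertible for large $\Re w$;
\item if $\al_k>0$, then $Y_k$ has constant monodromy $M_k$;
\item if $\al_0\ve_0=0$, there are $K$ and $\ga<\liminf\ga_{\ve_k}$ such that $Y_k$ has type at most $\ga$ and, when $\al_k>0$, $\|M_k^{\pm1}\|\le Ke^{2\pi\ga/\al_k}$. If $\al_0=0$ and $\ve_0\neq0$, then $Y$ is moderate.
\end{enumerate}
\end{prop}

\begin{proof}
Let $C$ bound the $A_k$. The $B_k$ converge locally uniformly on $\Pi_0$, and
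\begin{equation}\label{Bk}
\|B_k(w)\|\le C(\al_k+1/|x|)\le C(1+1/\la).
\end{equation}
We shall apply Proposition \ref{core} in three cases, after two general observations. First, a solution given on a right half-plane extends to $\Pi_k$ by
\begin{equation}\label{iter}
Y(w)=H(w)H(w+\ve)\cdots H(w+(j-1)\ve)\,Y(w+j\ve),
\end{equation}
and this preserves its type because $H$ is bounded. Second, if $\al_k>0$ and $Y_k$ comes from Proposition \ref{core}, then $Y_k(w+\omega_k)$ is again a moderate solution. It therefore equals $Y_k(w)M_k$ with $M_k=Y_k(w_*+\omega_k)$, and \eqref{bound} gives $\|M_k^{\pm1}\|\le Ke^{2\pi\ga/\al_k}$.

\emph{Case $\ve_0=0$.} Write $\Pi_0=\{\Re w>a_0\}$ and fix $w_*\in\Pi_0$. We have $\kappa_k/\ve_k\to1$. By \eqref{Bk}, for every sufficiently large $\ga$, Proposition \ref{core} applies with $L=0$ and $a=a_0+1/\ga$ once $k$ is large. By uniqueness, $Y_k$ does not depend on $\ga$. Hence $(Y_k)$ is locally bounded on all of $\Pi_0$. The equation
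\[
Y_k(w+\ve_k)-Y_k(w)=\kappa_kB_k(w)Y_k(w+\ve_k)
\]
shows that each limit point satisfies $Y'=(x_{\al_0}'/x_{\al_0})AY$ and $Y(w_*)=I$. This is the differential system in the variable $w$, so the limit point is unique and invertible. For statement 3, fix one value of $\ga$.

\emph{Case $\ve_0\ne0$, $\al_0=0$.} Take $L=0$ and $\ga=\ga_{\ve_0}/2$. By \eqref{modx} and \eqref{Bk}, $\|H_k-I\|\le C|\kappa_k|(\al_k+1/a)$ for $\Re w>a>0$. So Proposition \ref{core} applies for a fixed large $a$ and all large $k$, and also to the limit system. By \eqref{bound}, the $Y_k$ form a normal family for $\Re w>a+1/\ga$. Each limit point is a moderate solution of the limit system equal to $I$ at $w_*$, so it is unique. Formula \eqref{iter} extends the convergence to $\Pi_0$.

\emph{Case $\ve_0\ne0$, $\al_0>0$.} The $A_k$ are holomorphic at infinity and $A_k(\infty)\to A(\infty)$. By Schwarz's lemma, $H_k(w)$ tends to the invertible matrix $H_\infty=I+(1-q_0)A(\infty)$ as $k$ and $\Re w$ tend to infinity.

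Write $H_\infty=e^{-\ve_0L_0}$. Choose $\tau\in\R$ so that no eigenvalue of $L_0-i\tau I$ has imaginary part in $(2\Z+1)\ga_{\ve_0}$. Shifting eigenvalues by multiples of $2\pi i/\ve_0$, we obtain $L$ with $e^{-\ve_0L}=e^{i\tau\ve_0}H_\infty$ and with spectrum in $\{|\Im\xi|<\ga\}$ for some $\ga<\ga_{\ve_0}$. The substitution $Y=e^{i\tau w}\tilde Y$ replaces $H_k$ by $e^{i\tau\ve_k}H_k$. Proposition \ref{core} applies to these matrices for fixed large $a$ and large $k$, and we conclude as in the previous case. The factor $e^{i\tau w}$ only multiplies the monodromy by a scalar.
\end{proof}

\subsection{Single-valued solutions}

Let $\al>0$. Put
\[
z=e^{2\pi iw/\ve},\qquad\rho=e^{-2\pi^2/(\al\ve)},\qquad\theta(U)=\sum_{j\in\Z}(-1)^j\rho^{j^2}U^j,
\]
where $U$ is an invertible matrix or scalar. Note that $|\rho|<1$ and that $w\mapsto w+\omega$ multiplies $z$ by $\rho^2$. By Jacobi's triple product, $\theta(z)$ has simple zeros at $z\in\rho^{2\Z+1}$ and no others. These are the points $w\in\omega/2+\omega\Z+\ve\Z$, that is, the points above $\Sigma$.

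\begin{lem}\label{theta}
Let $Y$ be a holomorphic solution on $\Pi_\al(\la)$, invertible for large $\Re w$, with constant monodromy $M$. Then
\begin{equation}\label{X}
X=Y\,\theta(zM)/\theta(z)
\end{equation}
is a basis of $\cS$, and $\det X\not\equiv0$. If $\Sigma$ is replaced by any other orbit $-\ell+bq^{\Z}$, $b\ne0$, the corresponding space still has dimension $n$.
\end{lem}

\begin{proof}
We have $\theta(\rho^2U)=-\rho^{-1}U^{-1}\theta(U)$. So $\theta(zM)/\theta(z)$ is $\ve$-periodic and is multiplied by $M^{-1}$ under $w\mapsto w+\omega$. Hence $X$ is single-valued and its columns lie in $\cS$. Moreover $\det\theta(zM)=\prod_i\theta(z\mu_i)\not\equiv0$, where the $\mu_i$ are the eigenvalues of $M$.

Conversely, let $y\in\cS$. The vector $\theta(z)Y^{-1}y$ is holomorphic and $\ve$-periodic for large $\Re w$. It is therefore a function $f(z)=\sum_jv_jz^j$ holomorphic on $\C^*$. Since $y$ is single-valued, $f(\rho^2z)=-\rho^{-1}z^{-1}M^{-1}f(z)$. This gives $v_{j+1}=-\rho^{2j+1}Mv_j$, so $f=\theta(zM)v_0$ and $y=Xv_0$.

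For another orbit, multiply $z$ by a suitable constant.
\end{proof}

\subsection{End of the proof of Theorem \ref{T1}}

The differential case is classical, since $V_\al(\la)\setminus\R_-$ is simply connected. Otherwise apply Proposition \ref{ram} to a constant sequence. If $\al>0$, Lemma \ref{theta} gives the result. If $\al=0$, the solution $Y$ is moderate, and its columns span $\cS$ by the last assertion of Proposition \ref{core}.\qed

\section{Proof of Theorem \ref{T2}}

It is enough to show that each subsequence has a further subsequence along which some bases of $\cS_k$ converge to a basis of $\cS$. Indeed, normalizing at $x_*$ then gives $X_k$ and $X$, which do not depend on these choices.

We may thus assume that $\al_k$ converges. Its limit may exceed the original lower limit, but this only enlarges the domain, so we still call it $\al_0$. Proposition \ref{ram} applies; in situation (b) this is because $\ga_{\ve_k}=\pi/\ve_k$. If $\al_k=0$, then $Y_k$ is a basis of $\cS_k$. If $\al_k>0$, we use the basis \eqref{X}. As $Y_k\to Y$, only the theta factor remains to be studied.

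\subsection{Confluence of the theta factor}

Suppose first that $\al_0\ve_0\neq0$. Then $\rho_k$ and $z_k$ converge, and $M_k$ converges to the monodromy of $Y$. So \eqref{X} converges, away from $\Sigma$, to the same expression for the limit system.

Suppose now that $\al_0\ve_0=0$. Then $Y$ itself is a basis of $\cS$, and we show that the theta factor tends to $I$. Let $x$ run over a compact subset of $V_{\al_0}(\la)\setminus\Sigma$, which does not meet $\R_-$. Take
\[
w=\al_k^{-1}\log(1+\al_k(x-1)),
\]
with the principal logarithm. This expression extends continuously to $\al_k=0$. If $|\rho|\,\|U^{\pm1}\|\le\nu<1$, then $\|\theta(U)-I\|\le2\nu/(1-\nu)$. By statement 3 of Proposition \ref{ram}, for both $U=z_kM_k$ and $U=z_k$ we can take
\[
\nu_k=K\exp\Bigl(-\frac{2\pi}{\al_k}(\ga_{\ve_k}-\ga)+2\pi\Bigl|\Im\frac w{\ve_k}\Bigr|\Bigr),
\]
with $K\ge1$.

In situation (a) we have $\al_k\to0$, the difference $\ga_{\ve_k}-\ga$ has a positive limit, and $w/\ve_k$ is bounded. Hence $\nu_k\to0$. In situation (b),
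\[
\nu_k=K\exp\Bigl(-\frac{2\pi}{\log q_k}\bigl(\pi-\ga\ve_k-|\arg(x+\ell_k)|\bigr)\Bigr).
\]
Since $\ell_k\ge0$, we have $|\arg(x+\ell_k)|\le|\arg x|$, which stays away from $\pi$. So again $\nu_k\to0$, whatever the behaviour of $h_k/(q_k-1)$. This proves the convergence.

\subsection{The rate}

In situation (b), let $D'$ be a compact neighbourhood of a connected compact set containing $D$ and paths of bounded length from $x_*$ to the points of $D$. The $X_k$ are bounded on $D'$, and $(q_k-1)x+h_k=O(\kappa_k)$ there. Taylor's formula in \eqref{syst} gives, along these paths,
\[
xX_k'=AX_k+O\bigl(\kappa_k+\sup_{D'}\|A_k-A\|\bigr).
\]
Since $X_k(x_*)=X(x_*)$, Gronwall's lemma yields \eqref{rate}.

For optimality, take $n=1$, $A_k=A=1$ and the limit solution $x$. If $y_k$ is any holomorphic solution of \eqref{syst} near a real point $x\ge1$, then $r=y_k-x$ satisfies
\[
x\,\frac{r(q_kx+h_k)-r(x)}{(q_k-1)x+h_k}-r(q_kx+h_k)=(q_k-1)x+h_k .
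\]
At that point the right side is at least $\kappa_k$. By Cauchy's estimate, the left side is at most a constant times the supremum of $|r|$ on a fixed disc around it. This completes the proof of Theorem \ref{T2}.\qed

\subsection{Connection matrices}

We prove Corollary \ref{conn}. Here $H_k(x)=I-(q_k-1)A_k(q_kx)$. The function $Y(1/x)$ satisfies a system \eqref{syst} with matrix $\tilde A_k$ given by
\[
\tilde A_k(q_kx)=-A_k(1/x)\bigl(I-(q_k-1)A_k(1/x)\bigr)^{-1}.
\]
So Theorem \ref{T2} applies at both $\infty$ and $0$.

On a compact subset of $\C^*\setminus(\R_-\cup\R_+S)$, formula \eqref{iter} expresses $X_k^\infty$ through its values on a fixed compact set near infinity. It uses $O(1/(q_k-1))$ factors, each of the form $I+O(q_k-1)$. Hence $(X_k^\infty)$ is locally bounded. By Vitali's theorem it converges to $X^\infty$ on each sector of this domain. The same holds for $X_k^0$, whose limit is invertible.\qed

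\section{Proof of Theorem \ref{T3}}

Part 1 is the case $\ve_0=0$ of Proposition \ref{ram}. We prove part 2, omitting the index $k$.

The number $\beta=2\pi i/\log q$ has positive bounded imaginary part, and $|\beta|\to\infty$. For large $k$ we can choose a sign and an integer $s\ge1$ such that $c=s\pm\beta$ satisfies $|\Re c|\le1$. Then $q^c=q^s$ and $\Im c\ne0$. Passing to a subsequence, we may assume $c\to c_0$. Consider
\[
A(x)=\frac{x-h}{x+\ell}\begin{pmatrix}-[c]_q&bq^se^{-s\al w}\\0&0\end{pmatrix},\qquad\text{so that}\qquad H=\begin{pmatrix}q^c&(1-q)be^{-s\al w}\\0&1\end{pmatrix}.
\]
Here $e^{\al w}=\al(x+\ell)$, and $b\ne0$ is so small that $|bq^se^{-s\al w}|\le1/k$ on $\Pi_k$. Since $|x-h|\le(1+|q|)|x+\ell|$ on $V_\al(\la)$, this is a convergent sequence of Fuchsian systems. Its limit has the fundamental matrix $\operatorname{diag}(e^{-c_0\al_0w},1)$.

Suppose that holomorphic solutions $Y$ with constant monodromy $M$ converge to a fundamental matrix. After multiplication by a constant we may assume that the limit is this diagonal matrix. For an $\ve$-periodic holomorphic function $f$, the mean $\langle f\rangle=\ve^{-1}\int_w^{w+\ve}f$ does not depend on $w$.

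The second row $r$ of $Y$ is $\ve$-periodic. Hence $\langle r\rangle M=\langle r\rangle$ and $\langle r\rangle\to(0,1)$. The function $e^{c\al w}\det Y$ is also $\ve$-periodic. Its mean tends to $1$, and translation by $\omega$ multiplies it by $e^{2\pi ic}\det M$. So, for large $k$, $\det M=e^{-2\pi ic}\ne1$.

It follows that $1$ is a simple eigenvalue of $M$. Its eigenvector $v$ therefore satisfies $\langle r\rangle v\ne0$. The solution $Yv={}^t(y_1,y_2)$ has period $\omega$. The function $y_2$ is entire with the two periods $\ve$ and $\omega$, so it is the non-zero constant $\langle r\rangle v$. Finally expand $y_1=\sum_ja_je^{-j\al w}$. The coefficient of $e^{-s\al w}$ in the first equation gives
\[
a_s=q^{c-s}a_s+(1-q)by_2 .
\]
As $q^{c-s}=1$, this forces $by_2=0$, a contradiction.\qed

\section{Proof of Theorem \ref{T4}}

As in \cite{DR}, we treat the characters and the gauge transformation separately. Resonance is then handled by shearing.

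\subsection{Confluence of the characters}

\begin{lem}\label{char}
In cases {\rm C1}, {\rm C2} and {\rm C3}, $e_c(x)$ converges to the character of the limit parameters, locally uniformly in $(c,x)$. The convergence holds respectively for $x\notin\{0\}\cup q_0^{c+\Z}$, for $x\notin h_0(c+\Z)$, and for $x\notin\R_+$.
\end{lem}

\begin{proof}
\textbf{C1.} If $h=(1-p)p^m$ and $t=x+\ell$, then $q\ell=p^m$ and
\[
e_c(x)=\frac{(t;p)_\infty}{(p^ct;p)_\infty}\prod_{j=1}^m\frac{1-p^j/t}{1-p^{j-c}/t}.
\]
It remains to let $m\to\infty$.

\textbf{C2.} For $q>1$ and $x=h[u]_q$ we have $e_c=h^c\Gamma_p(1+c-u)/\Gamma_p(1-u)$, where $\Gamma_p$ is Jackson's function. As in \cite{DR}, we use the classical fact that $\Gamma_p\to\Gamma$ and $1/\Gamma_p\to1/\Gamma$ locally uniformly away from their poles as $p\to1^-$.

\textbf{C3.} Let $c$ be bounded and let $x$ lie in a compact subset of $\C\setminus\R_+$. Assume first that $q>1$ and $h>0$. Put
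\[
u_j=\frac{p((q-1)x+h)}{h[j+1]_q-x},\qquad\text{so that}\qquad u_j+1-p=\frac{hq^j}{h[j+1]_q-x}.
\]
One checks that
\[
1+u_j=\frac{1-p^{j+1}y}{1-p^jy},\qquad1+[c]_pu_j=\frac{1-p^{j+c}y}{1-p^jy},\qquad q\ell(1-y)=h-x.
\]
Telescoping, with principal branches, gives
\[
e_c(x)=(h-x)^c\prod_{j\ge0}\frac{(1+u_j)^c}{1+[c]_pu_j}.
\]
For $p$ near $1$, the function $g(u)=c\log(1+u)-\log(1+[c]_pu)$ is uniformly bounded on a fixed disc about $0$. It vanishes at $u=0$ and at $u=p-1$. By the maximum principle, $|g(u)|\le K|u|\,|u+1-p|$ on a smaller disc.

On our compact set, $|x-s|\ge d(1+s)$ for some $d>0$ and all $s\ge0$. Hence $u_j=O(\kappa)$ uniformly in $j$, and
\[
\sum_{j\ge0}|g(u_j)|\le K'\kappa\sum_{j\ge0}\frac{h[j+1]_q-h[j]_q}{(1+h[j+1]_q)^2}\le K'\kappa\int_0^\infty\frac{ds}{(1+s)^2}=K'\kappa .
\]
Thus $e_c(x)=(-x)^c(1+O(\kappa))$, with a constant independent of $h/(q-1)$. By the limits C1 and C2, this estimate extends to $h=0$ and to $q=1$.
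\end{proof}

The last estimate includes the regime $h/(q-1)\to0$, for which \cite[\S4.1.1]{DR} states that there is no limit. The periodic factor that obstructs convergence for fixed $q$ in fact tends to $1$ with $q$.

By \eqref{eL} and Lemma \ref{char}, $e_{L_k}\to e_L$ locally uniformly on $\C^*\setminus Z$. No Jordan form is involved.

\subsection{Confluence of the gauge transformation}

\begin{lem}\label{fact}
Let $(A_k)$ be admissible of type $(C,\la)$, with $(q_k,h_k)$ convergent.
\begin{enumerate}
\item For each $\la_1>\la$, the $A_k$ are uniformly bounded on $V_{\al_k}(\la_1)$. They converge locally uniformly on $V_{\al_0}(\la)$ to the sum of the limit series.
\item The sequence $(A_k/x)$ is admissible. So is $(xA_k)$ if all $A_k^{(0)}$ vanish.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x=x_\al(w)$ and $r=x_\al(\Re w)>\la$. By \eqref{modx}, $|P_s(x)|\ge P_s(r)$. Telescoping, and using $q^{-j}[j]_q\le j$, we get
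\[
\sum_{s>N}\frac{q^{s-1}P_{s-1}(\la)}{P_s(r)}\le\frac1{r-\la}\,\frac{P_N(\la)}{P_N(r)}\le\frac1{r-\la}\prod_{j<N}\frac{\la+hj}{r+hj}.
\]
This is uniformly bounded, and tends to $0$ uniformly as $N\to\infty$, when $r\ge\la_1$ and $h$ is bounded. Statement 1 follows.

For statement 2, use the identity $x/P_{s+1}=q^{-s}(1/P_s-h[s]_q/P_{s+1})$. If $A^{(0)}=0$, then $xA$ has constant term $A^{(1)}$, and its coefficient of index $s\ge1$ is
\[
q^{-s}A^{(s+1)}-q^{1-s}h[s-1]_qA^{(s)}.
\]
This has norm at most $2CP_s(\la)=2C\la P_{s-1}(q\la+h)$. The series $A/x$ has coefficient $A^{(0)}$ at index $1$, and at index $s+1\ge2$ the coefficient
\[
q^s\sum_{j=1}^sA^{(j)}\prod_{i=j}^{s-1}h[i]_q .
\]
By telescoping, this has norm at most $Cq^sP_s(\la)/\la$. All these coefficients converge with $k$.
\end{proof}

We use the following result, \cite[Th\'eor\`eme 3]{DR}. Consider a family of non-resonant systems of a common type $(C,\la)$, indexed by a bounded set of pairs $(q,h)$. If $(I+(1-q)A^{(0)})^{-1}$ and all the $\Phi_s^{-1}$ are uniformly bounded, then the gauge transformations $F$ have a common type $(C',\la')$.

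Suppose that the limit system is non-resonant. We have
\[
\Phi_s(U)=A^{(0)}U-UA^{(0)}+[s]_q\,U\bigl(I+(1-q)A^{(0)}\bigr),\qquad[s]_q\ge s .
\]
Since the limit is Fuchsian, $(I+(1-q_k)A_k^{(0)})^{-1}$ is bounded for large $k$. So there is $s_0$ such that $\Phi_s^{-1}$ exists and is uniformly bounded for $s\ge s_0$ and large $k$. For $s<s_0$ the same holds by continuity. The cited theorem therefore applies.

Each coefficient of $F_k$ is obtained from finitely many coefficients of $A_k$ by a recursion that involves only polynomial operations and these inverses. It thus converges to the corresponding coefficient of $F$. So $(F_k)$ is admissible, and $F_k\to F$ by Lemma \ref{fact}. Together with $e_{L_k}\to e_L$, this proves part 1.

\subsection{End of the proof of Theorem \ref{T4}}

We perform the classical shearing transformations in the family. Let $a$ be an eigenvalue of $A^{(0)}$. The Riesz projectors of $A_k^{(0)}$ for a small circle around $a$ converge. Hence there are constant matrices $Q_k$, with invertible limit, that make $A_k^{(0)}$ block diagonal, the first block carrying the eigenvalues near $a$.

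After this conjugation, the substitution $Y=\operatorname{diag}(x^{-1}I,I)\tilde Y$ changes the matrix of the system into
\[
\begin{pmatrix}p(1-h/x)(A_{11}+I)&p(x-h)A_{12}\\A_{21}/x&A_{22}\end{pmatrix}.
\]
Since $A_{12}$ has no constant term, Lemma \ref{fact} shows that the new sequence is admissible. Its constant term is block triangular. In the limit, $a$ is replaced by $p_0(a+1)$, the other eigenvalues are unchanged, and the system is still Fuchsian.

Two eigenvalues are resonant exactly when a positive iterate of $a\mapsto p_0(a+1)$ takes one to the other. So finitely many such steps lead to a non-resonant limit, with the same set $Z$. Let $R_k$ be the composite substitution. It converges, with its inverse, on $\C^*$. Applying part 1 to the new sequence gives solutions
\[
\cX_k'=R_kF'_ke_{L'_k}
\]
of the original systems, converging to a fundamental matrix of the original limit system.

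It remains to compare $\cX'_k$ with $\cX_k$. Fix $k$, and recall that $q_k>1$. The function $1/e_c(x)$ is entire in $c$. For large $|x|$, its poles in $x$ are simple and lie on one orbit independent of $c$, namely $h[\Z]_q$ if $h>0$ and $q^{\Z}$ if $h=0$. The same is then true of $e_{L_k}^{-1}$ and $e_{L'_k}^{-1}$. The matrices $F_k$, $F'_k$ and $R_k$ are holomorphic and invertible for large $|x|$.

Thus the columns of ${}^t\cX_k^{-1}$, and those of ${}^t(\cX'_k)^{-1}$, are independent solutions of the dual system with at most simple poles on that orbit. The dual system has matrix ${}^tH_k^{-1}$, so it is Fuchsian near infinity. By Proposition \ref{ram} and Lemma \ref{theta}, its solutions with such poles form a space of dimension $n$. Hence $\cX'_k=\cX_kC_k$ with $C_k\in GL_n(\C)$.\qed

\begin{thebibliography}{99}

\bibitem{A} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) 7 (1957), 414--452.

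\bibitem{DVZ} L. Di Vizio and C. Zhang, \emph{On $q$-summation and confluence}, Ann. Inst. Fourier 59 (2009); arXiv:0709.1610.

\bibitem{D} A. Duval, \emph{Confluence $q$-diff\'erence vers diff\'erence pour un syst\`eme fuchsien}, Pacific J. Math. 217 (2004), 221--245.

\bibitem{DR} A. Duval and J. Roques, \emph{Familles fuchsiennes d'\'equations aux ($q$-)diff\'erences et confluence}, Bull. Soc. Math. France 136 (2008); arXiv:0706.3627. Statements and numbering refer to the arXiv version.

\bibitem{FS} A. Fruchard and R. Sch\"afke, \emph{Analytic solutions of difference equations with small step size}, J. Difference Equ. Appl. 7 (2001).

\bibitem{K} I. Krichever, \emph{Analytic theory of difference equations with rational and elliptic coefficients and the Riemann--Hilbert problem}, Russian Math. Surveys 59 (2004); arXiv:math-ph/0407018.

\bibitem{N} N. E. N\"orlund, \emph{Vorlesungen \"uber Differenzenrechnung}, Springer, 1924.

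\bibitem{Rq} A. Roquefeuil, \emph{Confluence of quantum $K$-theory to quantum cohomology for projective spaces}, arXiv:1911.00254.

\bibitem{R} J. Roques, \emph{Classification rationnelle et confluence des syst\`emes aux diff\'erences singuliers r\'eguliers}, Ann. Inst. Fourier 56 (2006); arXiv:math/0610596.

\bibitem{S} J. Sauloy, \emph{Syst\`emes aux $q$-diff\'erences singuliers r\'eguliers: classification, matrice de connexion et monodromie}, Ann. Inst. Fourier 50 (2000), 1021--1071.

\bibitem{S2} J. Sauloy, \emph{Galois theory of fuchsian $q$-difference equations}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003); arXiv:math/0210221.

\end{thebibliography}

\end{document}
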